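\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{propositionA}{Proposition}
\renewcommand{\thepropositionA}{\Alph{propositionA}}
\newtheorem{theoremA}[propositionA]{Theorem}
\newtheorem{corollaryA}[propositionA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NC}{\ensuremath{\mathsf{NC}}}
\newcommand{\RNC}{\ensuremath{\mathsf{RNC}}}
\newcommand{\Ptime}{\ensuremath{\mathsf{P}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\val}{\operatorname{val}}
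\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\compproblem}[2]{\begin{quote}\textnormal{\textsf{Input:}} #1\\ \textnormal{\textsf{Output:}} #2\end{quote}}

\title{Parallel algorithms for straight-line programs and the word problem of $\Aut(F_r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Straight-line programs describe exponentially long words by small grammars. Schleimer used them to solve the word problem of the automorphism group $\Aut(F_r)$ of a free group in polynomial time. His algorithm is a reduction to a \Ptime-complete problem, and for $r\geq 3$, where $\Aut(F_r)$ is not linear, it left open whether an efficient parallel algorithm exists.

We show that the word problem of $\Aut(F_r)$ is in non-uniform \NC{} and has a uniform zero-error randomized \NC{} algorithm, even if $r$ is part of the input. We follow the strategy that Mattes and Weiß developed for the Baumslag group and exploit that the compressed objects arising from a group word are of a special kind. Here they contain no high powers. For such words we compute common prefixes, pattern occurrences and small grammars in parallel.
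\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Given a word over the generators of a finitely generated group, the \emph{word problem} asks whether this word is trivial in the group. Although undecidable in general, it is often solvable in polynomial time and even in \NC, that is, by circuits of polynomial size and polylogarithmic depth. The latter is true for all linear groups \cite{LZ77,Sim79} and all hyperbolic groups \cite{Cai92}.

The automorphism groups of free groups are not covered by these results. While $\Aut(F_2)$ is linear \cite{DFG82,Kra00}, for $r\geq3$ the group $\Aut(F_r)$ is not linear \cite{FP92} and has exponential Dehn function \cite{BV12}. Applying a product of $m$ generators to a basis of $F_r$ can produce words of length exponential in $m$. Kapovich, Myasnikov, Schupp and Shpilrain \cite{KMSS03} asked for a polynomial-time solution to the word problem, and Schleimer \cite{Sch08} found one. He stores the long words as \emph{straight-line programs} (SLPs), which are context-free grammars generating a single word, and applies Lohrey's algorithm for the compressed word problem of $F_r$ \cite{Loh06}. For later work in this direction, see \cite{HLS19,Kap26}. However, the compressed word problem of $F_r$ is \Ptime-complete for $r\geq2$ \cite{Loh06}. To the best of our knowledge, it has been open for every $r\geq3$ whether the word problem of $\Aut(F_r)$ is \Ptime-complete as well or can be parallelized, even with the help of randomness or non-uniformity.

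The Baumslag group has a similar history. Its word problem was put into \Ptime{} by compressing integers with power circuits \cite{MUW11}. Mattes and Weiß \cite{MW21} proved that comparing power circuits is \Ptime-complete, but that the word problem is in \NC{} nonetheless (see also \cite{MW22}). Their proof has three parts. The power circuits that come from group words obey a structural bound under which they can be handled in parallel. The cancellation between two reduced words is governed by local conditions. Finally, the input is processed along a balanced binary tree.

Few parallel algorithms are known for SLPs. Equality \cite{Pla94} and pattern matching \cite{KRS97,Jez15} are in \Ptime, and König and Lohrey \cite{KL18} showed that equality is in randomized \NC. On the other hand, already finding the letter at a given position is \Ptime-complete \cite{LL06}. This is the main obstacle for us, since free reduction requires cutting compressed words at the right places.

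\paragraph*{Contribution.}
We carry out the three-part strategy of \cite{MW21} for $\Aut(F_r)$. The role of the logarithmic depth of power circuits is taken by a bound on repetitions. Call a word \emph{$e$-free} if it has no non-empty factor of the form $u^e$. As observed by Alibegović \cite{Ali02}, a product of $m$ generators of $\Aut(F_r)$ creates only exponents in $\Oh(m)$. Our first result concerns such words.

\begin{propositionA}\label{prop:A}
Given $e$ in unary and SLPs for two $e$-free words, one can compute in randomized \NC{} an SLP for their longest common prefix and decide whether one word is a factor of the other.
\end{propositionA}

The point is that only polynomially many shifts between two grammars matter, and that each of them can be recovered from a polynomial identity without knowing the others. We also show how to shrink an SLP for an $e$-free word in parallel (Theorem~\ref{thm:shrink}). We then prove that a suitably subdivided word can be rewritten from one basis of $F_r$ into another with only local cancellation. Together this gives our main result.

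\begin{theoremA}\label{thm:B}
There is a uniform randomized \NC{} algorithm which, given $r$ in unary and a product $\varphi$ of Nielsen automorphisms of $F_r=F(x_1,\dots,x_r)$, computes SLPs for the reduced words $\varphi(x_1),\dots,\varphi(x_r)$. It never returns a wrong result and reports failure with exponentially small probability.

In particular, for every $r$ the word problem of $\Aut(F_r)$ is in zero-error randomized \NC{} and in non-uniform \NC.
\end{theoremA}

\begin{corollaryA}\label{cor:C}
The word problems of the groups $\Out(F_r)$ and of all free-by-cyclic groups $F_r\rtimes\mathbb{Z}$ are in randomized \NC{} and in non-uniform \NC.
\end{corollaryA}

Thus, none of these problems is \Ptime-complete unless all of \Ptime{} lies in non-uniform \NC. We do not obtain an algorithm that is both uniform and deterministic.

Besides \cite{MW21,Ali02,KL18}, we draw on several ideas from sequential string algorithms. Overlaps between the variables of an SLP are the basis of \cite{KRS97}. The proof of Theorem~\ref{thm:shrink} uses a variant of the synchronizing sets of \cite{KK19} and counts leftmost occurrences as in \cite{KNP23}.

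\section{Notation and preliminaries}

\paragraph*{General notions.}
The \emph{positions} of a word $w$ are $0,\dots,|w|$, and $w[p,q)$ denotes the factor between the positions $p\leq q$. The interval $[p,q)$ is an \emph{occurrence} of this factor; it \emph{touches} the positions $p,\dots,q$. We write $\kappa(w)$ for the least integer $\kappa\geq1$ such that, for all $\ell\geq1$, the word $w$ has at most $\kappa\ell$ distinct factors of length $\ell$.

Throughout, $e\geq2$. A word with period $d$ and length at least $ed$ is not $e$-free. Hence, a concatenation of $k$ words that are $e$-free is $ke$-free. Recall that two non-empty words commute if and only if they have the same primitive root.

\subsection{Complexity}

We refer to \cite{Vol99} for circuit complexity. Unless stated otherwise, circuit families are logspace-uniform. We use freely that the following tasks are in \NC: arithmetic on binary numbers, Chinese remaindering with small primes, sorting, iterated matrix multiplication, reachability, and finding paths of minimal weight in a dag (directed acyclic graph) with binary weights.

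Our problems may have several valid outputs and may come with a promise on the input. Such a problem is in \RNC{} if circuits of polynomial size and polylogarithmic depth with access to random bits produce a valid output with probability greater than $1-2^{-n}$ on each admissible input of $n$ bits. Some choice of the random bits then works for all these inputs, so the problem is also in non-uniform \NC{} \cite{Adl78}.

By padding the inputs of subroutines, we can make their total error probability smaller than $2^{-n}$. Therefore, polylogarithmically many rounds of polynomially many parallel \RNC{} computations again form an \RNC{} computation, \emph{provided that one polynomial bounds the size of all intermediate results}. If this bound is exceeded after an error, we abort.

Randomness enters only through the following test. A \emph{branching program} is a dag with a source and a sink whose edges are labelled by monomials $cx^E$, with $c\in\mathbb{Z}$ and $E\in\mathbb{N}$ written in binary. It computes the sum, over all paths from the source to the sink, of the products of the labels. Sums and products of such polynomials are obtained by parallel and series composition.

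\begin{fact}[König and Lohrey \cite{KL18}]\label{fact:pit}
Given a branching program and a prime $\pi$ in unary, one can decide in \RNC{} whether the computed polynomial is zero in $\mathbb{F}_\pi[x]$.
\end{fact}

We recall the reason. Let $d$ bound the degree, let $k=\lceil\log_2(4d)\rceil$, and choose a random monic $T\in\mathbb{F}_\pi[x]$ of degree $k$. The labels can be reduced modulo $T$ in \NC{} \cite{FT88}, and the sum over all paths is found by matrix powering. There are at least $\pi^k/(2k)$ monic irreducible polynomials of degree $k$, and at most $d/k$ of them divide a non-zero polynomial of degree at most $d$. So such a polynomial is non-zero modulo $T$ with probability at least $1/(4k)$. The test is repeated in parallel.

\subsection{Straight-line programs}

An \emph{SLP} $\cA$ is a finite set of variables with one rule for each variable $X$. The rule is either $X\to a$ for a letter $a$ (then $X$ is \emph{terminal}) or $X\to YZ$, and the rules must be acyclic. The \emph{size} $|\cA|$ is the number of variables. Each variable derives a word $\val(X)$. Its length $|X|<2^{|\cA|}$ can be computed in \NC.

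An \emph{SLP for $w$} has a start variable deriving $w$ from which all variables are reachable. The empty word is represented by the empty SLP. Rules with arbitrary right-hand sides can be brought into the above form in \NC, and the resulting size is linear in the total length of the rules. We can also concatenate and reverse words and, over a group alphabet, invert them.

Every node of the derivation tree of $X$ occupies an interval of $\val(X)$. The \emph{cut} of an inner node is the position between its two children.

\begin{definition}
Let $S$ be a set of variables which contains all terminal variables and which, for each rule $X\to YZ$ with $X\in S$, contains $Y$ and $Z$. The \emph{$S$-blocks} of a variable are the maximal nodes of its derivation tree with label in $S$. They partition the derived word, and their endpoints are called \emph{boundaries}. For an integer $b\geq1$ and $S=\{Y : |Y|\leq b\}$ we speak of \emph{$b$-blocks}.
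\end{definition}

\begin{lemma}\label{lem:blocks}
Consider an SLP of size $N$.
\begin{enumerate}[(i)]
\item Let $J_1,\dots,J_k$ be consecutive intervals of $\val(X)$, none of which contains a node with label outside $S$. Then their union meets at most $4kN$ of the $S$-blocks. In particular, an interval of length at most $kb$ meets at most $4kN$ of the $b$-blocks.
\item For $k$ given in unary, the first $k$ and the last $k$ of the $S$-blocks of $X$ can be listed in \NC.
\item For $k$ given in unary, one can compute in \NC{} an SLP for the sequence of all factors of $\val(X)$ of length $3k$ that start at a multiple of $k$. Here each such factor is treated as one letter.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A block inside $J_i$ is maximal among all nodes inside $J_i$. If three nodes of the same depth lie inside $J_i$, then so does the parent of the middle one. Hence, $J_i$ contains at most $2N$ blocks. At most $k+1$ further blocks meet the union.

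(ii) Regard the variables in $S$ as letters and compute the lengths of all variables over this alphabet. The descent to the $i$-th letter from the left (or right), where $i\leq k$, is a path in a graph whose vertices are pairs of a variable and an index at most $k$.

(iii) For every variable $X$ and residue $\rho$ modulo $k$, let $X_\rho$ derive the sequence of factors of length $3k$ starting at positions congruent to $\rho$. A rule $X\to YZ$ yields $X_\rho\to Y_\rho\,\omega\,Z_{\rho-|Y|}$, where $\omega$ lists those factors that cross the cut. They can be read off from the last $3k$ letters of $Y$ and the first $3k$ letters of $Z$, which we get from (ii).
\end{proof}

\section{Overlaps}

An \emph{overlap} of an SLP is a word, possibly empty, that is a suffix of $\val(X)$ and a prefix of $\val(Y)$ for some variables $X$ and $Y$. Sequential algorithms find long overlaps by extending short ones. In this section we find all their lengths at once. An SLP is called \emph{$e$-free} if all its variables derive $e$-free words.

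\begin{lemma}\label{lem:few}
An $e$-free SLP of size $N\geq1$ has at most $2eN^3$ overlaps.
\end{lemma}

\begin{proof}
Let $0<\ell<\ell'$ be lengths of overlaps for the same pair $X,Y$. The longer overlap has period $\ell'-\ell$. Thus $\ell'<e(\ell'-\ell)$, that is, $\ell<(1-1/e)\ell'$. Since $(1-1/e)^e\leq1/2$ and all lengths are below $2^N$, the pair has at most $eN+1$ non-empty overlaps. Finally, $N^2(eN+1)+1\leq 2eN^3$.
\end{proof}

\begin{theorem}\label{thm:overlap}
The following problem is in \RNC:
\compproblem{A number $e$ in unary and an $e$-free SLP.}{A set $D\subseteq\mathbb{N}$ of polynomial size that contains the lengths of all overlaps.}
\end{theorem}

\begin{proof}
Let $N$ be the size of the SLP and $K=2e^2N^3+1$. We put all numbers below $2K$ into $D$. Now let $w$ be a suffix of $\val(X)$ and a prefix of $\val(Y)$ of length $\ell\geq2K$, and let $b$ be the power of two with $2Kb\leq\ell<4Kb$. Call a position of $w$ an \emph{$X$-boundary} or a \emph{$Y$-boundary} if it is a boundary of the $b$-blocks of $X$ or of $Y$, respectively. Among any $b$ consecutive positions of $w$ there is a boundary of each kind.

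\begin{claim}\label{cl:triple}
There are a word $C$, $X$-boundaries $p<p'<p''$ and $Y$-boundaries $q<q'<q''$ with $q=p+|C|$ such that the words
\[U=w[p,p'),\quad U'=w[p',p''),\quad V=w[q,q'),\quad V'=w[q',q'')\]
satisfy $UC=CV$, $U'C=CV'$ and $UU'\neq U'U$.
\end{claim}

\begin{proof}[Proof of the claim]
For $0\leq i<K$ pick an $X$-boundary in $[2ib,2ib+b)$. Let $q_i$ be the first $Y$-boundary not to the left of it, and let $p_i$ be the last $X$-boundary with $p_i\leq q_i$. Both lie in $[2ib,2ib+2b)$, and there is no boundary of either kind strictly between them. So $w[p_i,q_i)$ is empty, or it is both a prefix of the block of $X$ starting at $p_i$ and a suffix of the block of $Y$ ending at $q_i$. In either case it is an overlap.

By Lemma~\ref{lem:few} and the choice of $K$, the same word $C$ arises for $e+1$ indices. Renumber these as $0,\dots,e$ from left to right, and put $U_i=w[p_{i-1},p_i)$ and $V_i=w[q_{i-1},q_i)$. Then
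\[U_iC=w[p_{i-1},q_i)=CV_i.\]
If $U_i$ commuted with $U_{i+1}$ for all $i$, the non-empty words $U_1,\dots,U_e$ would have the same primitive root, and $w$ would not be $e$-free. So some pair $U_i,U_{i+1}$ does not commute.
\end{proof}

Observe that
\begin{equation}\label{eq:ell}
\ell=(\ell-p)+q-|C|.
\end{equation}
Here $\ell-p$ is the distance from a boundary of $X$ to the right end of $\val(X)$, and $q$ is the distance from a boundary of $Y$ to the left end of $\val(Y)$. It remains to recover $\delta=|C|$ from the four words $U,U',V,V'$.

Choose a letter $a$ which occurs in $UU'$ at some place where it does not occur in $U'U$. For a word $z=z_0z_1\cdots$ let $H_z=\sum_{i:\,z_i=a}x^i$, so that $H_{yz}=H_y+x^{|y|}H_z$. Put
\[f=H_{UU'}-H_{U'U},\qquad g=H_{VV'}-H_{V'V}.\]
Apply $H$ to the equations $UU'C=CVV'$ and $U'UC=CV'V$ and subtract. The terms involving $H_C$ cancel, and we obtain $f=x^\delta g$. With $\theta=x\frac{d}{dx}$ this gives
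\[(\theta f)g-f(\theta g)=\delta fg.\]
The polynomials $f$ and $g$ are non-zero and have coefficients in $\{-1,0,1\}$, so $fg$ is non-zero modulo every prime $\pi$. Therefore, $\delta\bmod\pi$ is the unique residue $\rho$ with
\begin{equation}\label{eq:test}
(\theta f)g-f(\theta g)-\rho fg=0\quad\text{in }\mathbb{F}_\pi[x].
\end{equation}
For a word $z$ given by an SLP, the recursions $H_{yz}=H_y+x^{|y|}H_z$ and
\[\theta H_{yz}=\theta H_y+x^{|y|}\theta H_z+|y|x^{|y|}H_z\]
yield branching programs for $H_z$ and $\theta H_z$ with two vertices per variable. Hence, Fact~\ref{fact:pit} lets us test \eqref{eq:test}. As $\delta<2^N$, its residues modulo the first $N$ primes determine $\delta$.

The algorithm now tries in parallel all variables $X,Y$, all powers of two $b\leq2^N$, all letters $a$, all triples of boundaries of the last $16KN$ $b$-blocks of $X$, and all triples of boundaries of the first $16KN$ $b$-blocks of $Y$. These are polynomially many choices, and by Lemma~\ref{lem:blocks} they can be listed in \NC{} and include the choice described above. Each choice presents $U,U',V,V'$ as explicit products of variables. If \eqref{eq:test} has a unique solution for each of the first $N$ primes, we compute $\delta$ by Chinese remaindering and add the number \eqref{eq:ell} to $D$, provided it is non-negative. Wrong choices only add superfluous numbers.
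\end{proof}

\section{Operations on straight-line programs}

In this section $e$ is always part of the input and is written in unary.

\subsection{Basic operations}

\paragraph*{Common prefixes.}
We descend in two derivation trees simultaneously. If we always expand the node that starts further to the left, the shift between the two current nodes is the length of an overlap.

\begin{lemma}\label{lem:lcp}
The following problem is in \RNC:
\compproblem{SLPs $\cA$ and $\cB$ for $e$-free words $u$ and $v$.}{The longest common prefix $c$ and the words $u',v'$ with $u=cu'$ and $v=cv'$. Here $c$ and $u'$ are written as products of at most $|\cA|$ variables of $\cA$, and $v'$ as a product of at most $|\cB|$ variables of $\cB$.}
\end{lemma}

\begin{proof}
Append two different new letters to $u$ and $v$. Now the words have a first mismatch, namely the letter starting at position $p=|c|$. Apply Theorem~\ref{thm:overlap} to the union of the two SLPs to obtain $D$.

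We build a weighted dag. Its vertices are the triples $(X,Y,\delta)$, where $X$ and $Y$ are variables of the first and the second SLP and $|\delta|\in D$. Such a triple describes two nodes, of which the second starts $\delta$ positions to the right of the first. If $\delta>0$, or if $\delta=0$ and $X$ is not terminal, we \emph{expand} $X$: a rule $X\to X_1X_2$ gives an edge of weight $0$ to $(X_1,Y,\delta)$ and an edge of weight $|X_1|$ to $(X_2,Y,\delta-|X_1|)$. Otherwise we expand $Y$: a rule $Y\to Y_1Y_2$ gives edges of weight $0$ to $(X,Y_1,\delta)$ and $(X,Y_2,\delta+|Y_1|)$. Terminal rules give no edges, and edges to triples that are not vertices are omitted.

The source consists of the two start variables and $\delta=0$. A \emph{target} consists of two terminal variables with different letters and $\delta=0$. The weight of any path from the source to a target is the position of a mismatch.

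Conversely, start at the two roots and, in each expansion, move to the child containing $[p,p+1)$. A leaf on this route starts at $p$, so the route continues until both nodes are leaves. We show that it stays inside the dag. Let the current nodes start at $\alpha$ and $\beta$, where $\alpha,\beta\leq p$. As $0\in D$, we may assume $\alpha\neq\beta$, say $\alpha<\beta$; the other case is symmetric. Then $\beta$ is the cut of a node of the second tree that was expanded earlier, say by the rule $Y\to Y_1Y_2$. At that time this node did not start to the right of the current node of the first tree. Hence, it starts at or before $\alpha$, and $v[\alpha,\beta)$ is a suffix of $\val(Y_1)$. Since $\beta\leq p$, this word equals $u[\alpha,\beta)$, which is a prefix of the word derived by the current node of the first tree. So $\beta-\alpha\in D$.

Thus, a path of minimal weight from the source to a target has weight $p$, and it exhibits the path to the first mismatch in both trees. The left siblings along these paths form $c$. The leaf and the right siblings form $u'$ and $v'$, respectively, after the new letters are deleted.
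\end{proof}

In particular, we can test equality and remove a given prefix from a word. By reversal, the same holds for suffixes.

\begin{remark}\label{rem:certify}
Equality can be \emph{certified}. Let $|u|=|v|\geq1$ and build the dag without appending letters, using any set $D\ni0$. Discard all triples describing disjoint nodes, that is, keep only those with $-|Y|<\delta<|X|$. Accept if from the source one can reach neither a target nor a vertex whose expansion yields two intersecting nodes with $|\delta|\notin D$.

If we accept, then for every $p<|u|$ the route to $[p,p+1)$ stays in the dag and ends at equal letters. So $u=v$, whatever $D$ is. Conversely, let $u=v$ and let $D$ contain the lengths of all overlaps. Every intersecting pair of nodes obtained by expansions lies on the route to some $[p,p+1)$. The proof above used only that $u[0,p)=v[0,p)$, so it shows that we accept.
\end{remark}

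\begin{corollary}\label{cor:product}
The following problem is in \RNC:
\compproblem{SLPs for freely reduced words $w_1,\dots,w_k$ such that the free reduction of $w_i\cdots w_j$ is $e$-free for all $i\leq j$.}{An SLP for the free reduction of $w_1\cdots w_k$.}
\end{corollary}

\begin{proof}
For $k=2$ apply Lemma~\ref{lem:lcp} to $w_1^{-1}$ and $w_2$. The size of the result is at most twice the sum of the two input sizes. In general, multiply along a balanced binary tree. The total size at most doubles in each of the $\lceil\log_2k\rceil$ rounds, so it remains polynomial.
\end{proof}

\paragraph*{Occurrences of a pattern.}

\begin{lemma}\label{lem:match}
The following problem is in \RNC:
\compproblem{SLPs for $e$-free words $u$, $v$ and $z$.}{All factorizations $z=z_1z_2$ into a suffix $z_1$ of $u$ and a prefix $z_2$ of $v$. Here $z_1$ and $z_2$ are written as products of variables of the SLPs for $u$ and $v$, respectively.}
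\end{lemma}

\begin{proof}
Compute $D$ for the union of the three SLPs. In every factorization of the required kind we have $|z_1|\in D$.

The suffix of $\val(X)$ of length $\ell\geq1$ is decomposed by the following descent from the pair $(X,\ell)$. If $\ell=|X|$, output $X$ and stop. Otherwise let $X\to YZ$ be the rule. If $\ell\leq|Z|$, go to $(Z,\ell)$; if not, output $Z$ and go to $(Y,\ell-|Z|)$. This lists the factors from right to left. Suppose that the initial suffix is a prefix of $z$. Then every pair in the descent describes a suffix of a variable that is a prefix of $z$, so its second component lies in $D$. Hence, the descent is a path in a graph of polynomial size and can be followed in \NC.

For each $\ell\in D$ we try in this way to obtain the suffix of $u$ of length $\ell$ and, symmetrically, the prefix of $v$ of length $|z|-\ell$. We discard $\ell$ if one of these lengths is out of range or a descent leaves $D$. Otherwise we test by Lemma~\ref{lem:lcp} whether the first word is a prefix and the second a suffix of $z$.
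\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
The first part is Lemma~\ref{lem:lcp}. A word $z$ with $|z|\geq2$ is a factor of $w$ if and only if, for some rule $X\to YZ$ of the SLP for $w$, it is a suffix of $\val(Y)$ followed by a prefix of $\val(Z)$. To see this, take the smallest node containing an occurrence. So we apply Lemma~\ref{lem:match} to all rules. The case $|z|\leq1$ is trivial.
\end{proof}

\subsection{Size reduction}

Our algorithm for the word problem has logarithmically many stages, each of which may enlarge the SLPs polynomially. To compensate, we need a procedure whose output size does not depend on the size of the input SLP.

\begin{theorem}\label{thm:shrink}
The following problem is in \RNC:
\compproblem{An SLP for an $e$-free word $w$ of length $L\geq2$.}{An SLP for $w$ of size $\Oh(e\,\kappa(w)^2\log^2L)$.}
\end{theorem}

\begin{proof}
Write $\kappa=\kappa(w)$. The idea is to select a few positions of $w$ and, on every scale, to subdivide $w$ wherever it looks as it does at one of these positions.

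Call a position $p$ \emph{known} if we have SLPs for $w[0,p)$ and $w[p,L)$. The $i$-th \emph{$b$-cell} is the set of positions in $[ib,(i+1)b)$. We use a constant number of rounds of the following \RNC{} operations.
\begin{enumerate}[(a)]
\item For known $p\leq q$, compute an SLP for $w[p,q)$, and compare such factors (Lemma~\ref{lem:lcp}).
\item For known $p$, obtain a known position in every non-empty $b$-cell at distance $\Oh(b)$ from $p$. For this, take the boundaries of the last $b$-blocks of $w[0,p)$ and of the first $b$-blocks of $w[p,L)$ (Lemmas~\ref{lem:blocks} and~\ref{lem:lcp}).
\item For known $p$ and a factor of $w$ given by an SLP, find all its occurrences touching $p$ and make their starting positions known (Lemmas~\ref{lem:match} and~\ref{lem:lcp}).
\end{enumerate}
For each non-terminal variable, the cut of the leftmost node with this label is called a \emph{first cut}. The path from the root to this node is a path of minimal weight in the dag of the SLP. So we may assume that $0$, $L$ and all first cuts are known.

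The leftmost occurrence of a factor of length at least two touches a first cut, because the smallest node containing it must be the leftmost node with its label. Note also that an interval containing a leftmost occurrence is itself a leftmost occurrence.

\medskip\noindent\textbf{Step 1: windows.}
Let $b$ range over the powers of two from $1$ up to the first one exceeding $L$. For $0<i\leq L/b$ fix a position $z_{b,i}$ in the $i$-th $b$-cell. Using (b), we choose a known position whenever the cell is at distance at most $20b$ from $L$ or from a first cut. The other choices are never computed. Put $z_{b,i}=0$ for $i\leq0$ and $z_{b,i}=L$ for $i>L/b$.

For $0\leq i\leq L/b$ define the \emph{$b$-window}
\[W_{b,i}=[z_{b,i-7},z_{b,i+7}).\]
Its length is at least two and less than $15b$. It is \emph{kept} if it is a leftmost occurrence or if $i=\lfloor L/b\rfloor$. A window that is a leftmost occurrence touches a first cut, so its endpoints and $z_{b,i}$ are known. We determine all kept windows by applying (a), and then (c) at all first cuts.

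\begin{claim}\label{cl:windows}
For each $b$ there are $\Oh(\kappa)$ kept $b$-windows. If $J$ is a leftmost occurrence of length at most $6b$ that meets the $i$-th $b$-cell, then $W_{b,i}$ contains $J$ and is kept.
\end{claim}

\begin{proof}[Proof of the claim]
For all but $\Oh(1)$ indices $i$, the $b$ intervals $[q,q+16b)$ with $(i-8)b\leq q<(i-7)b$ lie in $[0,L)$ and contain $W_{b,i}$. If $W_{b,i}$ is a leftmost occurrence, then so are these intervals. Different leftmost occurrences yield different words, and there are at most $16\kappa b$ factors of length $16b$. This proves the first statement. For the second, $J$ lies in $[(i-6)b,(i+7)b)\cap[0,L)$, which is contained in $W_{b,i}$.
\end{proof}

\noindent\textbf{Step 2: marks.}
Let $Z$ be the set of all $z_{b,i}$ with $W_{b,i}$ kept, taken over all $b$. Then $|Z|\in\Oh(\kappa\log L)$. For every $z\in Z$ and every $b$ with $z+b\leq L$, compute a prefix $\omega_{z,b}$ of $w[z,L)$ with $b\leq|\omega_{z,b}|<2b$ by joining its first $b$-blocks.

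The \emph{$b$-marks} are $0$, $L$ and the starting positions of all occurrences in $w$ of the words $\omega_{z,b}$. A \emph{$b$-segment} is an interval between two consecutive $b$-marks.

\begin{claim}\label{cl:marks}
\begin{enumerate}[(i)]
\item Every $2b$-mark is a $b$-mark. All positions are $1$-marks. For $b>L$ the only $b$-segment is $[0,L)$.
\item An interval of length $\Oh(b)$ contains $\Oh(e|Z|)$ $b$-marks.
\item Every $b$-segment has length at most $4b$.
\item Every $b$-segment spells the same word as some $b$-segment contained in a kept $b$-window.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
(i) The word $\omega_{z,b}$ is a prefix of $\omega_{z,2b}$. By Claim~\ref{cl:windows} for $b=1$, the leftmost occurrence of each letter starts in $Z$. For $b>L$ there are no words $\omega_{z,b}$.

(ii) If two occurrences of $\omega_{z,b}$ start at distance $d\leq b/e$, then $\omega_{z,b}$ has period $d$ and length at least $ed$. This is impossible.

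(iii) Let $q+4b\leq L$ and let $[q',q'+4b)$ be the leftmost occurrence of $w[q,q+4b)$. Its first half contains a whole $b$-cell and so, by Claim~\ref{cl:windows}, some $z\in Z$. The occurrence of $\omega_{z,b}$ at $z$ lies inside $[q',q'+4b)$. Hence, $[q,q+2b)$ contains a $b$-mark. For a segment starting at $p$ we apply this with $q=p+1$, unless $L-p\leq4b$ anyway.

(iv) Let $[p,p')$ be a $b$-segment. If $p=0$, it lies in $W_{b,0}$, which is kept. If $p'+2b>L$, then $p>L-6b$ and the segment lies in the last window. Otherwise $0<p<p'<L$, and the word $w[p,p'+2b)$ determines at which of the positions $p,\dots,p'$ some $\omega_{z,b}$ starts. So the leftmost occurrence of this word also begins with a $b$-segment of length $p'-p$. By Claim~\ref{cl:windows} this occurrence lies in a kept window.
\end{proof}

\noindent\textbf{Step 3: the new SLP.}
For each kept $b$-window we compute, as known positions, all $b$-marks it touches and, if $b\geq2$, also all $(b/2)$-marks. Indeed, by (b) we have a known position in every cell of size $\max\{1,b/4\}$ at distance at most $2b$ from the window. Every occurrence responsible for one of these marks touches such a position, so it is found by (c).

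Introduce a variable for every $b$-segment contained in a kept $b$-window. For $b=1$ it derives a letter. For $b\geq2$ the segment is a concatenation of $(b/2)$-segments. Using (a) and Claim~\ref{cl:marks}(iv), we find for each of them a variable of scale $b/2$ spelling the same word. The sequence of these variables is the right-hand side of the rule. The start variable belongs to the segment $[0,L)$ on the largest scale.

There are $\Oh(\log L)$ scales with $\Oh(\kappa)$ kept windows each. By Claim~\ref{cl:marks}(ii), the rules belonging to one window have total length $\Oh(e|Z|)$. After normalization the size is therefore $\Oh(e\kappa^2\log^2L)$.
\end{proof}

\section{The word problem of $\Aut(F_r)$}

\paragraph*{Nielsen automorphisms.}
Let $F=F_r$ be free on $B_0=(x_1,\dots,x_r)$. A \emph{Nielsen automorphism} sends one $x_i$ to $x_i^{-1}$ or to $x_ix_j^{\pm1}$ with $j\neq i$, and fixes the other generators. These maps generate $\Aut(F)$ \cite[Section I.4]{LS01}. We also admit the identity for padding.

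Fix an input $\varphi=\alpha_1\circ\dots\circ\alpha_m$, where $m\geq r$ is a power of two, and let $B_t$ be the image of $B_0$ under $\alpha_1\circ\dots\circ\alpha_t$. Two consecutive bases differ in at most one element, and each element of one of them has length at most two with respect to the other.

For $g\in F$ let $[g]_t$ be the reduced word over $B_t^{\pm1}$ representing $g$. It labels the geodesic from $1$ to $g$ in the Cayley tree $T_t$ of $F$ with respect to $B_t$. Our goal is to compute $[h]_0$ for all $h\in B_m$.

For an interval $I\subseteq\{0,\dots,m\}$ put $P_I=\bigcup_{t\in I}B_t^{\pm1}$, and let $\|g\|_I$ be the word length of $g$ with respect to $P_I$. We omit the index if $I=\{0,\dots,m\}$. For $t\in I$, an \emph{$(I,t)$-piece} is a factor of a word $[h]_t$ with $h\in P_I$.

\subsection{Conditions for cancellation}

We first collect the properties that distinguish our words from arbitrary compressed words. Part (iv) is a version of the lemma of Alibegović \cite{Ali02}; we include a proof to have constants independent of $r$.

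\begin{lemma}\label{lem:structure}
Let $t\in I$, $k\geq1$ and $\|g\|_I\leq k$.
\begin{enumerate}[(i)]
\item The word $[g]_t$ is a concatenation of at most $k$ $(I,t)$-pieces.
\item Every prefix $u$ of $[g]_t$ satisfies $\|u\|_I\leq k+m$. Hence, every factor $u$ satisfies $\|u\|_I\leq2(k+m)$.
\item The length of $[g]_t$ is at most $k2^m$, and $\kappa([g]_t)\leq2m+k$.
\item The word $[g]_t$ is $k(4m+2)$-free.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $g_1,g_2\in F$ the word $[g_1g_2]_t$ is a prefix of $[g_1]_t$ followed by a suffix of $[g_2]_t$. This gives (i) by induction on $k$.

(ii) By the same observation, a prefix of $[g_1g_2]_t$ represents a prefix of $[g_1]_t$, or $g_1$ times a prefix of $[g_2]_t$. Let $h\in B_s^{\pm1}$ with $s\in I$. If $s\neq t$, then $h$ is a product of at most two letters of the neighbouring basis in the direction of $t$. By induction, every prefix $u$ of $[h]_t$ satisfies $\|u\|_I\leq|s-t|+1$. A prefix of $[g]_t$ represents a product of at most $k-1$ elements of $P_I$ and one such $u$.

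(iii) The bound on the length is clear. To count the $(I,t)$-pieces of length $\ell$, start with the $2r\leq2m$ letters of $B_t^{\pm1}$ and move away from $t$ in both directions. Each of the at most $m$ steps introduces at most one new element together with its inverse. The word of this element is a prefix of an earlier word followed by a suffix of an earlier word. So the step contributes at most $2(\ell-1)$ new pieces, and there are at most $2m\ell$ in total. By (i), at most $k\ell$ further factors of length $\ell$ occur in $[g]_t$.

(iv) Let $|s-s'|=1$ and $h\in F$. Suppose that $[h]_{s'}$ has a non-empty factor $u^E$ with $E\geq5$. We show that $[h]_s$ contains a non-empty $(E-4)$-th power. Write $\Gamma$ and $\Gamma'$ for the geodesics from $1$ to $h$ in $T_s$ and $T_{s'}$. There are $v\in F$ and $\gamma=vuv^{-1}\neq1$ such that $v$ and $\gamma^Ev$ lie on $\Gamma'$.

Each edge of $\Gamma$ corresponds to a path of length at most two in $T_{s'}$, and these paths cover $\Gamma'$. So every vertex of $\Gamma'$ has distance at most one in $T_{s'}$, and hence at most two in $T_s$, from a vertex of $\Gamma$. It follows that the geodesic from $v$ to $\gamma^Ev$ in $T_s$ lies on $\Gamma$, except for at most two edges at either end. This geodesic contains a segment of length $E\tau$ of the axis of $\gamma$, where $\tau\geq1$ is the translation length of $\gamma$ in $T_s$. The label of the axis has period $\tau$. Thus $[h]_s$ has a factor of period $\tau$ and length at least $E\tau-4\geq(E-4)\tau$.

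Hence, the maximal exponent grows by at most four in each step. Every $h\in P_I$ is a letter in some basis, so all pieces are $(4m+2)$-free. Now apply (i).
\end{proof}

Suppose that we want to rewrite $[g]_s$ in the basis $B_t$. If we translate letter by letter, a single cancellation may involve the images of exponentially many letters. The next lemma shows that this cannot happen if we translate whole pieces. It may be viewed as a form of bounded cancellation \cite{Coo87} with a polynomial bound.

Let $I$ be the interval with endpoints $s$ and $t$, in either order, and let an SLP of size $N\geq1$ for $[g]_s$ be given. Let $S$ be the set of its variables that derive $(I,s)$-pieces. Since letters and factors of pieces are pieces, the $S$-blocks are defined. Let $[g]_s=y_1\cdots y_M$ be the resulting factorization, and put
\[K=4N(6m+4).\]
Join the blocks into groups of $K$, the last group possibly being smaller. This gives $[g]_s=z_1\cdots z_q$. For $1\leq i<q$ let $c_i$ be the longest suffix of $[z_i]_t$ whose inverse is a prefix of $[z_{i+1}]_t$. Let $c_0$ and $c_q$ be empty.

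\begin{lemma}\label{lem:local}
There are words $d_1,\dots,d_q$ with $[z_i]_t=c_{i-1}^{-1}d_ic_i$ as words, and $[g]_t=d_1\cdots d_q$. In particular, $d_i$ depends only on $z_{i-1}$, $z_i$ and $z_{i+1}$.
\end{lemma}

\begin{proof}
Put $g_a=y_1\cdots y_{a-1}$ and let $\Gamma_a$ be the geodesic from $g_a$ to $g_{a+1}$ in $T_t$. We claim that $\Gamma_a$ and $\Gamma_{a'}$ are disjoint if $a'-a>K$.

Suppose that $a<a'$ and that they share a vertex $v$. By Lemma~\ref{lem:structure}(ii) for the basis $B_s$, each block satisfies $\|y_a\|_I\leq2m+2$. The same lemma for the basis $B_t$ shows that $\|g_a^{-1}v\|_I$ and $\|g_{a'}^{-1}v\|_I$ are at most $3m+2$. Hence,
\[\|y_a\cdots y_{a'-1}\|_I\leq6m+4.\]
The word $y_a\cdots y_{a'-1}$ is reduced over $B_s^{\pm1}$. By Lemma~\ref{lem:structure}(i), it is a concatenation of at most $6m+4$ $(I,s)$-pieces. Every node inside one of these pieces has its label in $S$. So Lemma~\ref{lem:blocks}(i) gives $a'-a\leq K$, proving the claim.

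Let $\Delta_i$ be the geodesic from $z_1\cdots z_{i-1}$ to $z_1\cdots z_i$ in $T_t$. It is covered by the $\Gamma_a$ belonging to the blocks of $z_i$. For $1<i<q$ the claim shows that $\Delta_{i-1}$ and $\Delta_{i+1}$ have no common vertex. The initial part of $\Delta_i$ labelled $c_{i-1}^{-1}$ lies on $\Delta_{i-1}$, and its final part labelled $c_i$ lies on $\Delta_{i+1}$. So these parts are separated by a non-empty word $d_i$. The words $d_1$ and $d_q$ exist trivially, though they may be empty. The product $d_1\cdots d_q$ represents $g$, and it is reduced because the $c_i$ are maximal.
\end{proof}

\subsection{The algorithm}

\begin{definition}
Let $I$ have endpoints $s$ and $t$. A \emph{dictionary from $s$ to $t$} consists of
\begin{itemize}
\item an SLP $\cG$ over $B_s^{\pm1}$ all of whose variables derive $(I,s)$-pieces, with a designated variable deriving $[h]_s$ for each $h\in B_j^{\pm1}$ and $j\in I$, and
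\item for each variable $X$ of $\cG$, an SLP for its \emph{translation} $[\val(X)]_t$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:convert}
The following problem is in \RNC:
\compproblem{A dictionary from $s$ to $t$, an SLP for $[g]_s$, and numbers $m$ and $k\geq\max\{1,\|g\|\}$ in unary.}{An SLP for $[g]_t$.}
\end{proposition}

\begin{proof}
We may assume $g\neq1$. Every factor $u$ of $[g]_s$ satisfies $\|u\|\leq2(k+m)$. So by Lemma~\ref{lem:structure} the words $[u]_s$ and $[u]_t$, as well as all words in the dictionary, are $e$-free for $e=2(k+m)(4m+2)$. This justifies the calls to our subroutines below. We use the notation of Lemma~\ref{lem:local}.

\medskip\noindent\textbf{Step 1: translating the blocks.}
For each variable $Y$ of the given SLP with $|Y|\geq2$, apply Lemma~\ref{lem:match} to $\val(Y)$ and every rule of $\cG$. As in the proof of Proposition~\ref{prop:A}, this decides whether $Y\in S$. If so, it also writes $\val(Y)$ as a product of variables of $\cG$. Multiplying their translations by Corollary~\ref{cor:product} gives $[\val(Y)]_t$. The translations of single letters are part of the dictionary.

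\medskip\noindent\textbf{Step 2: forming triples.}
Regarding the variables in $S$ as letters, we have an SLP for the sequence $y_1,\dots,y_M$. Take a dummy letter standing for the empty word. Add $K$ copies of it on the left, and between $K$ and $2K-1$ copies on the right so that the length becomes a multiple of $K$. By Lemma~\ref{lem:blocks}(iii) we obtain an SLP for the sequence of triples $(z_{i-1},z_i,z_{i+1})$, $1\leq i\leq q$, where $z_0$ and $z_{q+1}$ are empty. Only polynomially many different triples occur, each written as an explicit list of $3K$ letters.

\medskip\noindent\textbf{Step 3: cancelling.}
For each occurring triple, compute the three words $[z_{i-1}]_t$, $[z_i]_t$, $[z_{i+1}]_t$ from Step 1 and Corollary~\ref{cor:product}. Then compute $c_{i-1}$, $c_i$ and $d_i$ by Lemma~\ref{lem:lcp}. In the SLP of Step 2, replace the triple by the start variable of the SLP for $d_i$. By Lemma~\ref{lem:local} the result derives $[g]_t$.
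\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $j=0,\dots,\log_2m$ we compute dictionaries in both directions between the endpoints of all intervals $\{i2^j,\dots,(i+1)2^j\}$. For $j=0$ they can be written down directly.

Let $I$ be such an interval with $j\geq1$. Let $s,t$ be its endpoints, in either order, and let $o$ be its midpoint. We build the dictionary from $s$ to $t$ in four steps.
\begin{enumerate}
\item If $h$ belongs to a basis between $s$ and $o$, take $[h]_s$ from the dictionary from $s$ to $o$. If $h$ belongs to a basis between $o$ and $t$, take $[h]_o$ from the dictionary from $o$ to $t$. Then convert it to $[h]_s$, using Proposition~\ref{prop:convert} with the dictionary from $o$ to $s$.
\item Apply Theorem~\ref{thm:shrink} to each of these words of length at least two. Let $\cG$ be the disjoint union of the resulting SLPs. All its variables derive $(I,s)$-pieces.
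\item For each variable $X$ of $\cG$ we have $\|\val(X)\|\leq2m+2$. Apply Proposition~\ref{prop:convert} twice, from $s$ to $o$ and from $o$ to $t$, to obtain the translation of $X$.
\item Apply Theorem~\ref{thm:shrink} to each translation of length at least two.
\end{enumerate}
By Lemma~\ref{lem:structure}, each word $w$ in steps 2 and 4 is $\Oh(m^2)$-free and satisfies $\kappa(w)\in\Oh(m)$ and $\log|w|\in\Oh(m)$. So the SLPs produced there have size $\Oh(m^6)$. The SLP $\cG$ is a union of $\Oh(m^2)$ of them. Hence, the size of all dictionaries is bounded by one polynomial in $m$, independently of $j$. Each stage consists of a constant number of rounds of \RNC{} computations, and so the whole computation is in \RNC. The final dictionary from $0$ to $m$ contains $[h]_0$ for all elements $h$ of all bases $B_t$, and in particular the words $[\varphi(x_i)]_0$.

\medskip
It remains to exclude wrong results. Let $w_{t,i}$ be the word computed for the $i$-th element of $B_t$. We check deterministically that $w_{0,i}=x_i$ and that all $w_{t,i}$ are reduced. For the latter it suffices to inspect the two letters next to the cut of each rule.

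For $t\geq1$, the automorphism $\alpha_t$ prescribes that $w_{t,i}$ represents either $w_{t-1,i}^{\pm1}$ or a product $w_{t-1,i}w_{t-1,i'}^{\pm1}$. In the first case we certify the equality of the two words by Remark~\ref{rem:certify}. In the second case we compute words $u,c,v$ by Lemma~\ref{lem:lcp} and certify
\[w_{t-1,i}=uc,\qquad w_{t-1,i'}^{\pm1}=c^{-1}v,\qquad w_{t,i}=uv.\]
If all checks succeed, all $w_{t,i}$ are correct by induction on $t$. Otherwise we report failure, which happens only if some randomized subroutine has erred.

Finally, $\varphi$ is the identity if and only if $w_{m,i}$ is the single letter $x_i$ for all $i$. Fixing the random bits gives the non-uniform circuits.
\end{proof}

\paragraph*{Outer automorphisms and free-by-cyclic groups.}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
For $r\leq1$ all these groups are virtually abelian and hence linear, so let $r\geq2$. For $\Out(F_r)$ we have to decide whether $\varphi$ is inner. Compute the words $[\varphi(x_i)]_0$ by Theorem~\ref{thm:B}, and let $c$ be the longest common prefix of $[\varphi(x_1)]_0$ and its inverse.

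Suppose that $\varphi$ is conjugation by $g$. Then $[\varphi(x_1)]_0=cx_1c^{-1}$, the word $c$ does not end in $x_1^{\pm1}$, and $g=cx_1^j$ for some $j\in\mathbb{Z}$. If $j\neq0$, the word $cx_1^jx_2x_1^{-j}c^{-1}$ is reduced and thus equals $[\varphi(x_2)]_0$. So $|j|\leq4m+1$ by Lemma~\ref{lem:structure}(iv). It therefore suffices to test, for all $j$ in this range, whether $\varphi(x_i)=cx_1^jx_ix_1^{-j}c^{-1}$ holds for all $i$. Since $\|c\|\leq m+1$, Lemma~\ref{lem:structure}(iv) allows us to do so with Corollary~\ref{cor:product} and Lemma~\ref{lem:lcp}.

Now let $G$ be a finitely generated group with a normal subgroup $F_r$. As $F_r$ has trivial centre, the conjugation action and the quotient map embed $G$ into $\Aut(F_r)\times G/F_r$. So the word problem of $G$ is in \RNC{} whenever that of $G/F_r$ is. This applies to $G=F_r\rtimes\mathbb{Z}$.
\end{proof}

\section{Conclusion}

The word problem of $\Aut(F_r)$ can be parallelized, although the compressed word problem of $F_r$, through which it was first solved efficiently, is \Ptime-complete. Two properties of automorphisms make the difference. They create only small exponents, and words can be translated in both directions, which makes cancellation local. Several questions remain.
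\begin{itemize}
\item Is the word problem of $\Aut(F_r)$ in uniform deterministic \NC? It would suffice to derandomize the test \eqref{eq:test}.
\item How small can the depth be made? We have not tried to optimize it. Is there a logspace algorithm?
\item Does Proposition~\ref{prop:A} hold without a bound on the exponents?
\item Does Theorem~\ref{thm:B} extend to products of endomorphisms of a free group of fixed rank, or to the automorphism groups of hyperbolic groups and right-angled Artin groups?
\end{itemize}

\end{document}
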